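\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gc}{\mathfrak c}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Optimal summability for equations with Morrey drift]
{The optimal range of summability for fully nonlinear elliptic equations with Morrey drift}
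\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider fully nonlinear uniformly elliptic equations whose main part is almost in VMO and whose drift and free term lie in Morrey classes. We show that interior Morrey estimates of $D^2u$, the Aleksandrov estimate, and the solvability of the Dirichlet problem hold with a power of summability $p>1$ if and only if $p>p_*$. The number $p_*$ is explicit and tends to $1$ as the ellipticity ratio tends to $1$. In particular, $p$ may be far below $d/2$. For the drift, any power of summability larger than $p$ is enough.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$, let $\bS$ be the space of symmetric $d\times d$ matrices, and let $\bS_\delta$, $\delta\in(0,1]$, consist of those with eigenvalues in $[\delta,\delta^{-1}]$. Our subject is the equation
\begin{equation}\label{eq}
H[u]:=H(u,Du,D^2u,x)=0
\end{equation}
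in a bounded domain of $\bR^d$, where the gradient of $H$ with respect to the matrix variable lies in $\bS_\delta$.

Krylov \cite{Kr21} obtained interior estimates and existence theorems for \eqref{eq} with $D^2u$ in the Morrey space $E_{p,\mu}$, allowing the coefficient of $|Du|$ to be small in the critical class $E_{q,1}$. He assumes that $q=p\mu$ and $p>d_0$, where $d_0\in(d/2,d)$ is not explicit, and he contrasts this restriction with the linear theory, where any $p>1$ is admissible. We determine the exact range of $p$.

For $t\in(0,1)$ and $0\le m\le d$ introduce the Krawtchouk polynomials
$$
\cK_m(x,t)=\sum_{j=0}^m\binom mj\binom xj\binom dj^{-1}(-t)^{-j}.
$$
For $m\geq1$ let $z_m(t)$ be the smallest zero of $\cK_m(\cdot,t)$, and set
\begin{equation}\label{pstar}
p_*=p_*(d,\delta)=\max_{1\le m\le d-1}z_m(t_m),\qquad
t_m=\frac{m}{m+\delta^2(d-m)}.
\end{equation}
We prove that the main theorems of \cite{Kr21} hold for all $q>p>p_*$, and that they fail for $1<p\le p_*$ even for Pucci's equation without drift. We have $1\le p_*<d$, and $p_*\to1$ as $\delta\to1$. If $d=3$, then $p_*=3/(1+2\delta^2)$. If $\delta^{-2}\le33$, then $p_*<d/2$ for all large $d$ (see Remark \ref{rem:values}).

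\begin{example}
Let $d\ge4$, $\sqrt d\,(1-\delta^2)<1+\delta^2$, and $x'=(x^1,x^2)$. Then $p_*<2$, and for small $\varepsilon>0$ Theorem \ref{th:exist} solves
$$
\sup_{a\in\bS_\delta}a^{ij}D_{ij}u+\frac{\varepsilon}{|x'|}|Du|+\frac1{|x'|}=0
$$
in the unit ball with any continuous boundary data. One takes $p_*<p<q<2$ and $1<\mu=\nu<2$. Neither the drift nor the free term is in $L_{d/2}$.
\end{example}

The Sobolev and Morrey theory of \eqref{eq} with $p<d$ goes back to Escauriaza \cite{Es}; see also \cite{BLP}. It rests on the Aleksandrov estimate of $\sup u$ through the $L_p$-norm of the free term, which requires $p>d/2$ even for the Laplacian. The versions of that estimate with Morrey drift in \cite{DK,Kr21a} also use powers above $d/2$, for the free term and for the drift. Smaller powers were available for perturbations of the Laplacian, as under the Cordes condition, and for linear equations with VMO coefficients \cite{Kr22,Kr25}.

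The closest recent work is by Chen, Trudinger, and Wang \cite{CTW}. They proved Pucci's conjecture on the best exponent in the Aleksandrov estimate; another proof is in \cite{HW}, and for $d=2$ see \cite{AIM,MTY}. They also found the best exponent for the class $\bS_\delta$, which amounts to $\max(d/2,p_*)$, and they note that a drift in $L_{2p}$ can be added. So the numbers $z_m(t_m)$ come from \cite{CTW}. We quote from there two properties of a Hessian integral. The reduction to matrices with two eigenvalues in Lemma \ref{lem:matrix}, the use of an obstacle in Lemma \ref{lem:V}, and the splitting of diagonal matrices in Lemma \ref{lem:V0}, including the perturbation needed at the endpoint, are also ideas found in \cite{CTW}. We prove these three lemmas in the form we need.

What we add is the theory for all $p>p_*$, with no condition involving $d/2$ and with a critical Morrey drift. The maximum estimate is replaced with a barrier which is controlled only in $L_1$. This is enough to extend Lin's estimate \cite{Lin} of $D^2u$ to free terms in $L_p$, $p>p_*$. We then estimate $D^2u$ in $L_p$ by sharp functions, as in \cite{DKL,Kr18}, and pass to Morrey norms by iteration, as in \cite{Li,Kr21}. The Aleksandrov estimate comes last, as a consequence.

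Section \ref{sec:main} states the results, and Section \ref{sec:aux} constructs the barrier. Interior estimates occupy Section \ref{sec:int}, existence Section \ref{sec:ex}, and counterexamples Section \ref{sec:sharp}.

Here is our notation. We write $B_r(x)$ for open balls, $B_r=B_r(0)$, $I$ for the identity matrix, $I_\Gamma$ for indicators, and $g_\Gamma$ for the mean of $g$ over $\Gamma$. For $p>0$ put $\av{g}{p,\Gamma}=((|g|^p)_\Gamma)^{1/p}$. For $p\ge1$ and $0<\mu\le d/p$ put
$$
\|g\|_{E_{p,\mu}(\Omega)}=\sup_{r>0,\,x\in\bR^d}r^\mu\av{gI_\Omega}{p,B_r(x)},
$$
so that $E_{p,d/p}=L_p$. We write $u\in E^2_{p,\mu}$ if $u,Du,D^2u\in E_{p,\mu}$. Pucci's operators are
$$
P^-(A)=\inf_{a\in\bS_\delta}\tr(aA),\qquad P^+(A)=-P^-(-A).
$$
A function $\Phi$ on $\bS$ is called \emph{elliptic} if it is Lipschitz and its gradient is in $\bS_\delta$ wherever it exists. In that case $\Phi(D^2u)-\Phi(D^2v)=a^{ij}D_{ij}(u-v)$ with a measurable $\bS_\delta$-valued $a$. Differential inequalities are understood almost everywhere.

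\section{Main results}\label{sec:main}

Fix $\delta\in(0,1]$, $R_0\in(0,\infty)$, and a measurable $\gb\ge0$ on $\bR^d$. The parameters $\theta,\hat\theta,\hat b\in[0,1]$ are restricted in each theorem.

\begin{assumption}\label{as:F}
The function $F(A,x)$ is measurable in $x$ and elliptic in $A$, and $F(0,x)=0$. For each ball $B$ of radius at most $R_0$ there is a convex elliptic $\bar F_B(A)$ such that $\bar F_B(0)=0$ and, whenever $|A|=1$,
$$
\frac1{|B|}\int_B\sup_{\tau>0}\tau^{-1}|F(\tau A,x)-\bar F_B(\tau A)|\,dx\le\theta .
$$
\end{assumption}

\begin{assumption}\label{as:b}
For each ball $B$ of radius $r\le R_0$ we have $\av{\gb}{q,B}\le\hat b\,r^{-1}$.
\end{assumption}

As in \cite{Kr21}, the estimates of $D^2u$ with $\mu\le1$ concern bounded drifts:
\begin{equation}\label{alt}
\text{either}\quad\mu>1\quad\text{or}\quad\gb\le\hat b/R_0 .
\end{equation}
For any $\hat b>0$, a bounded $\gb$ satisfies \eqref{alt} and Assumption \ref{as:b} once $R_0$ is decreased. We write $F[u]=F(D^2u,x)$.

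\begin{theorem}\label{th:int}
Let $q>p>p_*$ and $0<\mu\le d/p$. There are $\varepsilon_0>0$ and $N$, depending only on $d,\delta,p,q,\mu$, with the following property. Let Assumptions \ref{as:F}, \ref{as:b} and condition \eqref{alt} hold, and let $\theta,\hat\theta,\hat b\le\varepsilon_0$. If $\rho\le R_0$ and $u\in W^2_{p,\loc}(B_\rho)$ satisfies
\begin{equation}\label{ineq}
|F[u]|\le\hat\theta|D^2u|+\gb|Du|+f
\end{equation}
in $B_\rho$, then
\begin{equation}\label{main}
\|D^2u\|_{E_{p,\mu}(B_{\rho/2})}\le N\|f\|_{E_{p,\mu}(B_\rho)}+N\rho^{\mu-2}\av{u}{1,B_\rho}.
\end{equation}
\end{theorem}

Next comes the Aleksandrov estimate. Set
$$
\cL u=P^+(D^2u)+\gb|Du| .
$$
This dominates $a^{ij}D_{ij}u+b^iD_iu$ for any measurable $\bS_\delta$-valued $a$ and $|b|\le\gb$.

\begin{theorem}\label{th:max}
Let $p,q>p_*$, $0<\mu\le d/p$, and $\mu<2$. There is $\varepsilon_0(d,\delta,p,q,\mu)>0$ such that the following is true under Assumption \ref{as:b} with $\hat b\le\varepsilon_0$. If $\Omega$ is a bounded domain, $u\in W^2_{p,\loc}(\Omega)\cap C(\bar\Omega)$, and $\cL u\ge-f$ in $\Omega\cap\{u>0\}$, then
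\begin{equation}\label{max}
\sup_\Omega u\le\sup_{\partial\Omega}u_++N\|f\|_{E_{p,\mu}(\Omega)},
\end{equation}
where $N$ depends only on $d,\delta,p,q,\mu,R_0$, and $\diam\Omega$.
\end{theorem}

For the existence theorem we take measurable functions $\gc,K\ge0$.

\begin{assumption}\label{as:H}
The function $H(u,y,A,x)$ is measurable in $x$, continuous in $(u,y,A)\in\bR\times\bR^d\times\bS$, and elliptic in $A$. Moreover,
\begin{gather*}
|H(u,y,A,x)-F(A,x)|\le\hat\theta|A|+\gb(x)|y|+\gc(x)|u|+K(x),\\
H(u,y,0,x)\sign u\le\gb(x)|y|+K(x).
\end{gather*}
\end{assumption}

\begin{assumption}\label{as:O}
The domain $\Omega$ is bounded, and there are $\xi,r_0>0$ such that $|B_r(x)\setminus\Omega|\ge\xi|B_r|$ for all $x\in\partial\Omega$ and $r\le r_0$.
\end{assumption}

\begin{theorem}\label{th:exist}
Let $q>p>p_*$, $0<\mu\le\nu\le d/p$, and $\nu<2$. There is $\varepsilon_0(d,\delta,p,q,\mu,\nu)>0$ with the following property. Let Assumptions \ref{as:F}--\ref{as:O} and condition \eqref{alt} hold with $\theta,\hat\theta,\hat b\le\varepsilon_0$, and let
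$$
\gc,K\in E_{p,\mu,\loc}(\Omega)\cap E_{p,\nu}(\Omega),\qquad g\in C(\partial\Omega).
$$
Then \eqref{eq} has a solution $u\in E^2_{p,\mu,\loc}(\Omega)\cap C(\bar\Omega)$ equal to $g$ on $\partial\Omega$, and
\begin{equation}\label{bound}
\sup_\Omega|u|\le\sup_{\partial\Omega}|g|+N\|K\|_{E_{p,\nu}(\Omega)},
\end{equation}
where $N$ depends only on $d,\delta,p,q,\nu,R_0$, and $\diam\Omega$.
\end{theorem}

The threshold $p_*$ is exact for the free term and for the drift.

\begin{theorem}\label{th:sharp}
{\rm(i)} Let $1<p\le p_*$ and $0<\mu\le d/p$. Then there is $f\in E_{p,\mu}(B_1)$ for which $P^+(D^2u)+f=0$ has no solution in $W^2_{1,\loc}(B_1)$. Furthermore, for $F=P^+$, $\gb=0$, $\hat\theta=0$, and $\Omega=B_\rho=B_1$, neither \eqref{main} nor \eqref{max} holds with a constant independent of $u$ and $f$.

{\rm(ii)} Let $1<q\le p_*$, $\hat b>0$, $R_0=1$, and $1<p<\infty$. Then there is no $N$ such that
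$$
\sup_{B_1}u\le\sup_{\partial B_1}u_++N\|(\cL u)_-\|_{L_p(B_1)}
$$
for all $u\in C^2(\bar B_1)$ and all $\gb$ satisfying Assumption \ref{as:b}.
\end{theorem}

\begin{remark}
By Theorem \ref{th:sharp}, the number $d_0$ of \cite{Kr21} is at least $p_*$. Hence Theorems \ref{th:int} and \ref{th:exist} contain Theorems 2.1--2.4 of \cite{Kr21}: take $\nu=d/p$, a constant $\gc$, and, for unbounded drift, $q=p\mu$. Besides enlarging the range of $p$ and $q$, we allow unbounded $\gc$. We also do not need the condition $|F(\zeta A,x)|\le\zeta|F(A,x)|+K(x)$, which is Assumption 2.3 there.
\end{remark}

\begin{remark}
For $p>\max(d/2,p_*)$ and $\mu=d/p$, Theorem \ref{th:max} extends Theorem 1.2 of \cite{CTW} to Morrey drifts. These include all $\gb\in L_d$, with $R_0$ depending on $\gb$. The exponent in \cite{CTW} involves a further maximum over dimensions below $d$. Since it is sharp, Theorem \ref{th:max} shows that it equals $\max(d/2,p_*)$.
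\end{remark}

\section{Auxiliary results}\label{sec:aux}

We use the following classical facts (see \cite[\S9.11]{KLS}, \cite[Ch.~III]{Sz}, and \cite[\S7.1]{Is}). The polynomials $\cK_m(\cdot,t)$ are orthogonal with respect to the binomial distribution on $\{0,\dots,d\}$, and $\cK_m(0,t)=1$. Their zeros are simple and lie in $(0,d)$, and there is an integer strictly between any two of them. The number $z_m(t)$ is continuous and increasing in $t$, and strictly decreasing in $m$. If
$$
(\cA_th)_j=t(d-j)(h_j-h_{j+1})+(1-t)j(h_j-h_{j-1}),\qquad0\le j<d,
$$
then $h_j=\cK_j(x,t)$ satisfies $\cA_th=xh$. Finally, let $\sigma_j$ be the elementary symmetric functions. If $\lambda\in\bR^d$ has $d-m$ entries $1$ and $m$ entries $1-1/t$, then
\begin{equation}\label{gen}
\sigma_j(\lambda)=\binom dj\cK_m(j,t),\qquad 0\le j\le d.
\end{equation}
We identify vectors with diagonal matrices. For this $\lambda$ we have $P^-(\lambda)\le0$ if and only if $t\le t_m$.

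\begin{remark}\label{rem:values}
It follows that $p_*$ is continuous in $\delta$ and
$$
d>p_*\ge z_1(t_1)=d/(1+(d-1)\delta^2)\ge1 .
$$
We have $p_*=z_1(t_1)$ if $d=2$. The same is true if $d=3$, since then $\cK_2(z_1(t_1),t_2)$ is a positive multiple of $(1-\delta^2)(\delta^2-4)$. If $\delta=1$, then $\cK_m(1,t_m)=0$, so that $p_*=1$. By \eqref{gen} and $2\sigma_2=\sigma_1^2-|\lambda|^2$, the inequality $\cK_m(2,t_m)<0$ is equivalent to $(1-\delta^2)^2<1/(d-m)+\delta^4/m$. Hence $p_*<2$ if $\sqrt d\,(1-\delta^2)<1+\delta^2$.

For large $d$, note that $z_m(t)$ is the least eigenvalue of $\cA_t$ on $\{0,\dots,m-1\}$ with the condition $h_m=0$. If $m\ge\sqrt d$, we symmetrize this matrix and test it on the indicator of the last $\lceil\sqrt d\rceil$ indices. This gives, uniformly in $m$,
$$
z_m(t_m)\le\frac{(1-\delta)^2m(d-m)}{m+\delta^2(d-m)}+o(d)\le\Big(\frac{1-\delta}{1+\delta}\Big)^2d+o(d).
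$$
If $m<\sqrt d$, then $z_m(t_m)\le dt_m=o(d)$. So $p_*<d/2$ for large $d$ whenever $\delta>3-2\sqrt2$.
\end{remark}

Let $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$ be G\aa rding's cone, viewed in $\bR^d$ or, through eigenvalues, in $\bS$. Its closure is convex and contains the nonnegative matrices, and $\sigma_k=0$ on $\partial\Gamma_k$. Denote by $\lambda_{(k)}$ the $k$th largest entry of $\lambda$; it is positive on $\Gamma_k$. For $1\le k\le d-1$ and $k<p<k+1$ set
$$
S(\lambda,\tau)=\sum_{j=0}^d(-1)^{k+j}\frac{\sigma_j(\lambda)\tau^{p-j}}{p-j},\qquad\tau>0.
$$
On $\bar\Gamma_k$ put $Q(\lambda)=S(\lambda,\lambda_{(k)})$ if $\lambda_{(k)}>0$, and $Q(\lambda)=0$ otherwise. The next lemma consists of Proposition 3.2 of \cite{CTW} and the first step in the proof of Proposition 4.2 there. Neither of them assumes $p>d/2$.

\begin{lemma}\label{lem:CTW}
The function $Q$ is continuous on $\bar\Gamma_k$ and positively homogeneous of degree $p$. If $\lambda\in\partial\Gamma_k$ and $\lambda_{(k)}>0$, then $Q(\lambda)<0$; in particular, $Q\le0$ on $\partial\Gamma_k$. There is $c(d,p)>0$ such that
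\begin{equation}\label{CTW}
\int_{B_1}Q(D^2w)\,dx\ge c\int_{\partial B_1}|Dw|^p\,dS
\end{equation}
whenever $w\in C^{1,1}(\bar B_1)$, $w=0$ on $\partial B_1$, and $D^2w\in\bar\Gamma_k$ in $B_1$.
\end{lemma}

\begin{lemma}\label{lem:matrix}
Suppose in addition that $p>p_*$. If $\lambda\in\bar\Gamma_k$ and $Q(\lambda)>0$, then $P^-(\lambda)>0$.
\end{lemma}

\begin{proof}
Otherwise $Q$ takes a positive value on the closed set
$$
X=\{\lambda\in\bar\Gamma_k:\ \sigma_1(\lambda)=1,\ P^-(\lambda)\le0,\ Q(\lambda)\ge0\}.
$$
This set is bounded. For $k\ge2$ this is because $|\lambda|\le\sigma_1(\lambda)$, and for $k=1$ because $Q<0$ on $\partial\Gamma_1\setminus\{0\}$. Among the points of maximum of $Q$ on $X$ choose $\lambda$ of least norm. Then $\lambda\in\Gamma_k$ and $\tau:=\lambda_{(k)}>0$.

For any $\lambda'\in\Gamma_k$ we have $\partial_\tau S(\lambda',\tau)=(-1)^k\tau^{p-d-1}\prod_i(\tau-\lambda_i')$. Therefore, with $\lambda'_{(0)}=\infty$,
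\begin{equation}\label{window}
S(\lambda',\tau)\le Q(\lambda')\quad\text{if}\quad\lambda'_{(k+1)}\le\tau\le\lambda'_{(k-1)} .
\end{equation}

Suppose that $\lambda$ has two entries $x\ne y$ which are both negative or both nonnegative. Replace them with $x+s$, $y-s$ and call the result $\lambda(s)$. The infimum defining $P^-(\lambda)$ is attained at a diagonal matrix giving these entries equal weights, so $P^-(\lambda(s))\le0$. For small $|s|$ we thus have $\lambda(s)\in X\cap\Gamma_k$. Since at most one of $x,y$ equals $\tau$, \eqref{window} applies and gives
$$
S(\lambda(s),\tau)\le Q(\lambda(s))\le Q(\lambda)=S(\lambda,\tau).
$$
The left-hand side is an affine function of $(x+s)(y-s)$, and this product is strictly monotone near $s=0$. Hence the left-hand side is constant, and every $\lambda(s)$ with small $|s|$ is a point of maximum. This contradicts the minimality of $|\lambda|$.

So $\lambda/\tau$ is the vector in \eqref{gen} with some $1\le m\le d-1$ and $t\le t_m$. By \eqref{gen} and Lagrange's interpolation formula,
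$$
Q(\lambda)=\tau^pd!\,\cK_m(p,t)\prod_{j=0}^d|p-j|^{-1}.
$$
Thus $\cK_m(\cdot,t)$ is positive at $0,1,\dots,k,p$. Between two neighboring points of this list it has at most one zero, which would be simple, so it has none. We get $p<z_m(t)\le z_m(t_m)\le p_*$, a contradiction.
\end{proof}

Let $\bT=\bR^d/\mathbb Z^d$. For $p>1$ and $A\in\bS$ define
$$
V_p(A)=\inf_{v\in W^2_p(\bT)}\int_\bT\big(P^-(A+D^2v)\big)_+^p\,dx .
$$
Smooth $v$ give the same infimum, and $V_p$ is positively homogeneous of degree $p$.

\begin{lemma}\label{lem:V}
If $p>p_*$, then $V_p(I)>0$.
\end{lemma}

\begin{proof}
By H\"older's inequality we may decrease $p$ and assume that $k<p<k+1\le d$. Take $\delta'<\delta$ with $p>p_*(d,\delta')$. Replacing $\delta$ with $\delta'$ decreases $P^-(A)$ by at least $(\delta-\delta')|A|$. So, by Lemma \ref{lem:matrix} for $\delta'$, the inequality $Q(A)>0$ implies $P^-(A)\ge(\delta-\delta')|A|$. Hence
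\begin{equation}\label{QP}
Q(A)\le N\big(P^-(A)\big)_+^p,\qquad A\in\bar\Gamma_k.
\end{equation}

Fix $v\in C^2(\bT)$. Let $\Gamma^*$ be the set of positive definite matrices in the cone dual to $\bar\Gamma_k$. Then $I\in\Gamma^*$, and $A\in\bar\Gamma_k$ if and only if $\tr(aA)\ge0$ for all $a\in\Gamma^*$. Let $\mathcal F$ be the family of continuous $\phi\le v$ on $\bT$ such that $a^{ij}D_{ij}\phi+\tr a\ge0$ in the sense of distributions for every $a\in\Gamma^*$. For each $a$ this says that $\phi+|x|^2/2$ is subharmonic in suitable linear coordinates. The constant $\min v$ is in $\mathcal F$. Put $w=\sup\mathcal F$.

If $\phi\in\mathcal F$ and $h\in\bR^d$, then $\mathcal F$ also contains
$$
\phi(\cdot+h)-|h|\sup|Dv|,\qquad
\tfrac12\big(\phi(\cdot+h)+\phi(\cdot-h)\big)-|h|^2\sup|D^2v| .
$$
The first of these shows that $w$ is Lipschitz, and hence $w\in\mathcal F$. The second then shows that $w$ is semiconcave. As $\Delta w\ge-d$, we get $w\in C^{1,1}$, and $A:=I+D^2w\in\bar\Gamma_k$ almost everywhere.

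We claim that $A\in\partial\Gamma_k$ almost everywhere on $\{w<v\}$. Indeed, let $w$ have a second-order Taylor polynomial $T$ at a point $x_0$ of this set, with $I+D^2T\in\Gamma_k$. Take $\varepsilon$ and then $r$ small, and replace $w$ in $B_r(x_0)$ with $\max\big(w,T+\varepsilon(r^2-2|x-x_0|^2)\big)$. This gives an element of $\mathcal F$ exceeding $w$ at $x_0$, which is impossible. Since also $D^2w=D^2v$ almost everywhere on $\{w=v\}$, Lemma \ref{lem:CTW} and \eqref{QP} yield
$$
\int_\bT Q(A)\,dx\le N\int_\bT\big(P^-(I+D^2v)\big)_+^p\,dx .
$$

To bound the left-hand side from below, take $\zeta\in C_0^\infty(B_1)$ with $0\le\zeta\le1$, and put $w_n=(1+\varepsilon)(|x|^2-1)/2+n^{-2}\zeta(x)w(nx)$. For large $n$,
$$
D^2w_n=\zeta A(nx)+(1-\zeta+\varepsilon)I+O(1/n)\in\bar\Gamma_k .
$$
Apply \eqref{CTW} to $w_n$. Letting $n\to\infty$, then $\varepsilon\to0$, and then $|B_1\cap\{\zeta\ne1\}|\to0$, we obtain $|B_1|\int_\bT Q(A)\,dx\ge c|\partial B_1|$.
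\end{proof}

The next lemma is a known form of Lin's estimate.

\begin{lemma}\label{lem:super}
There are $\gamma\in(0,1]$ and $N$, depending only on $d,\delta$, such that $\av{D^2w}{\gamma,B_{1/2}}\le N\inf_{B_{1/2}}w$ for every nonnegative $w\in W^2_{d,\loc}(B_1)$ with $P^-(D^2w)\le0$.
\end{lemma}

\begin{proof}
We may assume that the infimum is at most $1$. Let $T\ge1$. By the weak Harnack inequality, $|B_{1/2}\cap\{w\ge T\}|\le NT^{-\varepsilon}$ with $\varepsilon=\varepsilon(d,\delta)\in(0,1)$. By \cite[Lemma 7.8]{CC}, after decreasing $\varepsilon$, the bounded viscosity supersolution $(w\wedge T)/T$ is touched from below by paraboloids of opening $T$ at all points of $B_{1/2}$ outside a set of measure $NT^{-\varepsilon}$. Outside both exceptional sets $D^2w\ge-T^2I$, and hence $|D^2w|\le NT^2$. So $\gamma=\varepsilon/4$ will do.
\end{proof}

From now on $\gamma$ is this constant. The following lemma takes the place of the maximum estimate.

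\begin{lemma}\label{lem:key}
Let $s>p_*$, let $a$ be measurable and $\bS_\delta$-valued, $u\in W^2_{s,\loc}(B_r)$, and $f=|a^{ij}D_{ij}u|$. Then, with $N=N(d,\delta,s)$,
\begin{equation}\label{Lin}
\av{D^2u}{\gamma,B_{r/4}}\le N\av{f}{s,B_r}+Nr^{-2}\av{u}{1,B_r}.
\end{equation}
If in addition $f$ is bounded, $u\in W^2_{d,\loc}(B_r)\cap C(\bar B_r)$, and $u=0$ on $\partial B_r$, then
\begin{equation}\label{L1}
\av{u}{1,B_r}\le Nr^2\av{f}{s,B_r}.
\end{equation}
\end{lemma}

\begin{proof}
By scaling we take $r=1/2$. In proving \eqref{Lin} we may assume, by approximation in smaller balls, that $u$ is smooth in $\bar B_r$. So $f$ is bounded in both cases. Extend it by zero to the unit cube containing $B_r$, and then periodically.

There are a constant $c$ and a function $v$, lying in $W^2_t(\bT)$ for all $t<\infty$, such that
$$
P^-(D^2v)+c=f .
$$
This is the usual cell problem (cf.\ \cite{Ev}). One solves $P^-(D^2v_\varepsilon)-\varepsilon v_\varepsilon=f$, notes that $|\varepsilon v_\varepsilon|\le\sup f$, bounds $v_\varepsilon-\min v_\varepsilon$ by the Harnack inequality and the $W^2_t$-estimates of \cite{CC}, and lets $\varepsilon\to0$.

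Since $\Delta v\ge P^-(D^2v)\ge-c$, we have $c\ge0$. The mean value inequality on a ball of radius $\sqrt d$ about a point of maximum of $v$ gives $\int_\bT(\max v-v)\,dx\le Nc$. Moreover, $P^-(c\delta d^{-1}I+D^2v)\le f$, so Lemma \ref{lem:V} gives $c\le N\|f\|_{L_s(B_r)}$. It follows that
$$
z=v-\max v+c(|x|^2-r^2)/(2d\delta)
$$
satisfies
$$
z\le0,\quad P^-(D^2z)\ge f\quad\text{in }B_r,\qquad\|z\|_{L_1(B_r)}\le N\|f\|_{L_s(B_r)}.
$$
In particular, $a^{ij}D_{ij}(z\pm u)\ge0$. If $u=0$ on $\partial B_r$, the maximum principle gives $|u|\le-z$, which implies \eqref{L1}.

In general, the local maximum principle \cite[Theorem 9.20]{GT} gives $z\pm u\le M$ in $B_{r/2}$, where $M=N\|u\|_{L_1(B_r)}+N\|f\|_{L_s(B_r)}$. The functions $M-z\pm u$ are nonnegative supersolutions in $B_{r/2}$, and their $L_1$-norms are at most $NM$. Their difference is $2u$, so \eqref{Lin} follows from Lemma \ref{lem:super}.
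\end{proof}

Finally, we need an inequality for the drift.

\begin{lemma}\label{lem:FP}
Let $1<p<q$ and let Assumption \ref{as:b} hold. For every ball $B$ of radius $r\le R_0$ and every $v\in W^1_p(B)$,
$$
\av{\gb v}{p,B}\le N(d,p,q)\,\hat b\,\big(\av{Dv}{p,B}+r^{-1}\av{v}{p,B}\big).
$$
\end{lemma}

For $p<d$ one may assume $q\le d$. Then this is the Fefferman--Phong inequality of \cite{CF,SW}, applied to $\gb I_B$ and an extension of $v$; see also \cite[Section 3]{Kr22}. For $p\ge d$ it follows from the inequalities of H\"older and Sobolev.

\section{Interior estimates}\label{sec:int}

In this section Assumptions \ref{as:F} and \ref{as:b} are in force. The substitution $u\mapsto\rho^{-2}u(\rho\,\cdot)$ preserves them, as well as \eqref{alt} and the form of \eqref{ineq}, with $R_0/\rho$ in place of $R_0$.

The function $\omega(x)=\sup_{A\ne0}|F(A,x)-\bar F_B(A)|/|A|$ is bounded by $N(d,\delta)$. A finite $\varepsilon$-net on the unit sphere of $\bS$ shows that $\omega_B\le N\varepsilon+N(d,\varepsilon)\theta$ for every $\varepsilon>0$. Hence, by H\"older's inequality, for $1\le s<t$,
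\begin{equation}\label{freeze}
\av{\bar F_B(D^2u)}{s,B}\le\av{F[u]}{s,B}+\eta\av{D^2u}{t,B},
\end{equation}
where $\eta=\eta(\theta,d,\delta,s,t)\to0$ as $\theta\to0$.

\begin{lemma}\label{lem:osc}
Let $p_*<s<t$, $\kappa\ge4$, $\kappa r\le R_0$, and $u\in W^2_t(B_{\kappa r})$. Put $U=\av{D^2u}{t,B_{\kappa r}}$ and $J=\av{F[u]}{s,B_{\kappa r}}+\eta U$. Then
\begin{align}
\inf_{A\in\bS}\av{D^2u-A}{\gamma,B_r}&\le N\kappa^{d/\gamma}J+N\kappa^{-\alpha}U,\label{osc1}\\
r^{-2}\inf_{l\ \mathrm{affine}}\av{u-l}{1,B_r}&\le N\kappa^{d+2}J+NU,\label{osc2}
\end{align}
where $\alpha=\alpha(d,\delta)>0$ and $N=N(d,\delta,s)$.
\end{lemma}

\begin{proof}
We may assume that $\kappa r=1$ and that $u$ is smooth in $\bar B_1$. Let $v\in C^2(B_1)\cap C(\bar B_1)$ solve $\bar F_{B_1}(D^2v)=0$ with $v=u$ on $\partial B_1$. Then $w=u-v$ satisfies $a^{ij}D_{ij}w=\bar F_{B_1}(D^2u)$ with some $\bS_\delta$-valued $a$. By Lemma \ref{lem:key} and \eqref{freeze},
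$$
\av{w}{1,B_1}+\av{D^2w}{\gamma,B_{1/4}}\le NJ .
$$
By Poincar\'e's inequality there is an affine $l_0$ with $\av{u-l_0}{1,B_1}\le NU$. The local maximum principle and the Evans--Krylov theorem \cite[Theorem 6.6]{CC} give
$$
\|D^2v\|_{C^\alpha(B_{1/4})}\le N\av{v-l_0}{1,B_1}\le N(U+J).
$$
Now take $A=D^2v(0)$ and $l=v(0)+x\cdot Dv(0)$.
\end{proof}

We will use the following consequence of Poincar\'e's inequality:
\begin{equation}\label{Poin}
\|u\|_{W^1_p(B_\rho)}\le N\|D^2u\|_{L_p(B_\rho)}+N\|u\|_{L_1(B_\rho)},\qquad 3/4\le\rho\le1 .
\end{equation}

\begin{theorem}\label{th:Lp}
Let $q>p>p_*$. There are $\varepsilon_0>0$ and $N$, depending only on $d,\delta,p,q$, such that if $\theta,\hat\theta,\hat b\le\varepsilon_0$, $R\le R_0$, and $u\in W^2_{p,\loc}(B_R)$ satisfies \eqref{ineq}, then
$$
\av{D^2u}{p,B_{3R/4}}\le N\av{f}{p,B_R}+NR^{-2}\av{u}{1,B_R}.
$$
\end{theorem}

\begin{proof}
Let $R=1$. Fix $p_*<s<t<p$ and $3/4\le\rho<\rho'\le7/8$. Take $\kappa\ge4$ and put $r=(\rho'-\rho)/(2\kappa)$. Partition $\bR^d$ into congruent cubes of diameter $r$, and let $C$ be one of them that meets $B_\rho$. Then $B_{\kappa r}(x)\subset B_{\rho'}$ for $x\in C$.

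Let $g=|D^2u|^\gamma$. For $x\in C$ let $g^\#(x)$ be the supremum of the mean oscillations of $g$ over the dyadic subcubes of $C$ containing $x$. Set $\cM_sh(x)=\sup_{r'>0}\av{hI_{B_{\rho'}}}{s,B_{r'}(x)}$. Since $\big||A|^\gamma-|A'|^\gamma\big|\le|A-A'|^\gamma$, estimates \eqref{osc1} and \eqref{Lin} show that on $C$
\begin{align*}
(g^\#)^{1/\gamma}&\le N\kappa^{d/\gamma}\cM_s(F[u])+N(\kappa^{d/\gamma}\eta+\kappa^{-\alpha})\cM_t(D^2u),\\
(g_C)^{1/\gamma}&\le N\cM_s(F[u])+Nr^{-d-2}\|u\|_{L_1(B_1)} .
\end{align*}
By the Fefferman--Stein theorem on a cube,
$$
\int_Cg^{p/\gamma}\,dx\le N\int_C(g^\#+g_C)^{p/\gamma}\,dx .
$$
Sum over $C$ and apply the Hardy--Littlewood theorem. With $\phi(\rho)=\|D^2u\|_{L_p(B_\rho)}$ we get
$$
\phi(\rho)\le N\kappa^{d/\gamma}\|F[u]\|_{L_p(B_{\rho'})}+N(\kappa^{d/\gamma}\eta+\kappa^{-\alpha})\phi(\rho')+Nr^{-d-2}\|u\|_{L_1(B_1)},
$$
where $N$ does not depend on $\kappa$. By \eqref{ineq}, Lemma \ref{lem:FP}, and \eqref{Poin},
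$$
\|F[u]\|_{L_p(B_{\rho'})}\le(\hat\theta+N\hat b)\phi(\rho')+N\|u\|_{L_1(B_1)}+\|f\|_{L_p(B_1)} .
$$
Choosing first $\kappa$ and then $\varepsilon_0$, we arrive at
$$
\phi(\rho)\le\tfrac12\phi(\rho')+N\|f\|_{L_p(B_1)}+N(\rho'-\rho)^{-d-2}\|u\|_{L_1(B_1)} .
$$
Iterate this along $\rho_n=7/8-\tau^n/8$, where $\tau<1$ and $\tau^{d+2}>1/2$. Since $\phi(7/8)<\infty$, the estimate follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:int}]
Let $\rho=1$ and $\Lambda=\|f\|_{E_{p,\mu}(B_1)}+\|u\|_{L_1(B_1)}$. By Theorem \ref{th:Lp} and \eqref{Poin},
\begin{equation}\label{start}
\|u\|_{W^2_p(B_{3/4})}\le N\Lambda .
\end{equation}
Fix $x\in B_{1/2}$. For $0<r\le1/4$ put
$$
U(r)=r^\mu\av{D^2u}{p,B_r(x)},\qquad\bar U(r)=\sup_{r\le r'\le1/4}U(r')<\infty .
$$
Comparing the means of $Du$ over the balls $B_{2^jr}(x)$ by Poincar\'e's inequality, and using \eqref{start} for the largest of them, we get
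\begin{equation}\label{grad}
\av{Du}{p,B_r(x)}\le N\bar U(r)\int_r^1\tau^{-\mu}\,d\tau+N\Lambda .
\end{equation}
If $\mu>1$, this gives $r^{\mu-1}\av{Du}{p,B_r(x)}\le N(\bar U(r)+\Lambda)$, and we apply Lemma \ref{lem:FP} to $Du$. If $\mu\le1$, it gives $r^\mu\av{Du}{p,B_r(x)}\le N(\bar U(r)+\Lambda)$, and $\gb\le\hat b$ by \eqref{alt}. In both cases \eqref{ineq} implies
\begin{equation}\label{Fu}
r^\mu\av{F[u]}{p,B_r(x)}\le N(\hat\theta+\hat b)\bar U(r)+N\Lambda .
\end{equation}

Let $\kappa\ge4$ and $\kappa r\le1/4$. Apply Theorem \ref{th:Lp} in $B_r(x)$ to $u-l$, where $l$ is affine, with $\gb=0$, $\hat\theta=0$, and $f=|F[u]|$. Then use \eqref{osc2} with $t=p$. The result is
$$
\av{D^2u}{p,B_{r/2}(x)}\le N\kappa^{d+2}\av{F[u]}{p,B_{\kappa r}(x)}+N(1+\kappa^{d+2}\eta)\av{D^2u}{p,B_{\kappa r}(x)} .
$$
Together with \eqref{Fu} this gives
$$
U(r/2)\le N\big[\kappa^{-\mu}+\kappa^{d+2}(\eta+\hat\theta+\hat b)\big]\bar U(\kappa r)+N\kappa^{d+2}\Lambda .
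$$
Choose $\kappa$ and then $\varepsilon_0$ so that the factor in front of $\bar U(\kappa r)$ is at most $1/2$. For radii $r\ge1/(8\kappa)$ we have $U(r)\le N\Lambda$ by \eqref{start}. Hence $\bar U(r)\le\frac12\bar U(r)+N\Lambda$ for all $r\le1/4$, that is, $\bar U\le N\Lambda$. This and \eqref{start} imply \eqref{main}.
\end{proof}

\begin{remark}\label{rem:Holder}
Estimate \eqref{grad}, and the same argument for $u$ in place of $Du$, show that $\|u\|_{E^2_{p,\mu}(B_{1/2})}\le N\Lambda$. If $\mu<2$, then \eqref{grad} also gives $r\av{Du}{p,B_r(x)}\le N\Lambda r^{\beta}$ with $\beta=\min(2-\mu,1/2)$. By Morrey's theorem, $\|u\|_{C^\beta(B_{1/2})}\le N\Lambda$ in that case.
\end{remark}

\section{The Aleksandrov estimate and the existence theorem}\label{sec:ex}

On a bounded set, $E_{p,\mu}$ embeds into $E_{p',\mu'}$ if $p'\le p$ and $\mu\le\mu'\le d/p'$. Since $p_*<d$, it suffices to prove Theorem \ref{th:max} when
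\begin{equation}\label{red}
p_*<p<\min(q,d),\qquad1<\mu<2,\qquad\mu\le d/p .
\end{equation}
In the next two lemmas we suppose that \eqref{red} holds, that $f\ge0$, and that Assumption \ref{as:b} holds with $\hat b$ sufficiently small, depending only on $d,\delta,p,q,\mu$.

Recall that Pucci's equations in a ball, with bounded drift, bounded free term, and zero boundary data, are solvable in $W^2_t$ for all $t<\infty$, with the corresponding estimates \cite{Wi,Kr18}. Such solutions serve as barriers in \cite{DK}, and we use them in the same way.

\begin{lemma}\label{lem:local}
Let $2r\le R_0$, let $G\subset B_r$ be open, $u\in W^2_{p,\loc}(G)\cap C(\bar G)$, and $\cL u\ge-f$ in $G$. Then
$$
\sup_Gu\le\sup_{\partial G}u+N(d,\delta,p,q,\mu)\,r^{2-\mu}\|f\|_{E_{p,\mu}(G)}.
$$
\end{lemma}

\begin{proof}
Let $r=1$. Let $\cL_n$ be the operator $\cL$ with $(\gb\wedge n)I_{B_1}$ in place of $\gb$. For a bounded $h\ge0$ vanishing outside $B_1$, let $\psi=\psi_n[h]\ge0$ solve $\cL_n\psi=-h$ in $B_2$ with zero boundary data. We use \eqref{L1}, Theorem \ref{th:Lp} for $F=P^+$ without lower order terms, \eqref{Poin}, and Lemma \ref{lem:FP}. They give
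\begin{align*}
\|\psi\|_{L_1(B_2)}+\|\psi\|_{W^2_p(B_1)}&\le N\|P^+(D^2\psi)\|_{L_p(B_2)}\\
&\le N\hat b\|\psi\|_{W^2_p(B_1)}+N\|h\|_{L_p}.
\end{align*}
For small $\hat b$ the first term on the right is absorbed. By this and Remark \ref{rem:Holder},
\begin{equation}\label{psi}
\|\psi\|_{L_1(B_2)}\le N\|h\|_{L_p},\qquad\sup_{B_1}\psi\le N\|h\|_{E_{p,\mu}(B_1)},
\end{equation}
with $N$ independent of $n$.

Take an open $G'\Subset G$ and mollifications $u_n\to u$. The functions $e_n=I_{G'}(\cL_nu_n+f\wedge n)_-$ are bounded, and $e_n\to0$ in $L_p$ by Lemma \ref{lem:FP}. Since $\cL_n$ is subadditive, the classical Aleksandrov maximum principle yields
$$
u_n\le\sup_{\partial G'}u_n+\psi_n[(f\wedge n)I_G]+\psi_n[e_n]\quad\text{in }G' .
$$
By \eqref{psi}, the last term tends to zero in $L_1$, and the one before it is at most $N\|f\|_{E_{p,\mu}(G)}$. Let $n\to\infty$ and then $G'\uparrow G$.
\end{proof}

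\begin{lemma}\label{lem:growth}
Let $4r\le R_0$ and $0\le u\in C(\bar B_{2r})$. Put $G=B_{2r}\cap\{u>0\}$. Suppose that $u\in W^2_{p,\loc}(G)$, $\cL u\ge-f$ in $G$, and $|B_r\setminus G|\ge\xi|B_r|$ with $\xi>0$. Then
$$
\sup_{B_r}u\le(1-\beta)\sup_{B_{2r}}u+Nr^{2-\mu}\|f\|_{E_{p,\mu}(G)},
$$
where $\beta\in(0,1)$ and $N$ depend only on $d,\delta,p,q,\mu,\xi$. The required smallness of $\hat b$ does not depend on $\xi$.
\end{lemma}

\begin{proof}
Let $r=1$ and $M=\sup_{B_2}u$. First take $\xi=1/2$. Let $\phi\ge0$ solve $P^-(D^2\phi)=-cI_{B_1\setminus G}$ in $B_2$ with zero boundary data, where $c=c(d,\delta)>0$ is so small that $\phi+|D\phi|\le1$. Since $|D^2\phi|\ge c/N$ on $B_1\setminus G$, Lemma \ref{lem:super} gives $\phi\ge2\beta$ in $B_1$ with $\beta=\beta(d,\delta)>0$. We have
$$
\cL(u+M\phi)\ge-f-M\gb\ \text{ in }G,\qquad u+M\phi\le M\ \text{ on }\partial G.
$$
Also $\|\gb\|_{E_{p,\mu}(B_2)}\le N\hat b$ by \eqref{red}. So Lemma \ref{lem:local} gives
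$$
u\le(1-2\beta+N\hat b)M+e\quad\text{in }B_1,\qquad e:=N\|f\|_{E_{p,\mu}(G)} .
$$
We require $N\hat b\le\beta$, and this settles the case $\xi=1/2$.

For general $\xi$ we use the covering argument of Krylov and Safonov. Put $l_j=(1-\beta^j)M+je$ and $Z_j=B_1\cap\{u\le l_j\}$. If a ball $B\subset B_1$ satisfies $|B\cap Z_j|\ge|B|/2$, then the case just proved, applied to $(u-l_j)_+$, shows that $B\subset Z_{j+1}$.

Suppose that $|Z_j|<|B_1|/2$. By continuity, each density point of $Z_j$ lies in a ball $B\subset B_1$ with $|B\cap Z_j|=|B|/2$. Vitali's lemma then gives $|Z_{j+1}\setminus Z_j|\ge5^{-d}|Z_j|/2$. As $|Z_0|\ge\xi|B_1|$, it follows that $|Z_j|\ge|B_1|/2$ for some $j\le n(d,\xi)$. Then $Z_{j+1}=B_1$, which proves the assertion with $\beta^{n+1}$ in place of $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:max}]
Assume \eqref{red} and $f\ge0$. Replace $u$ with $(u-\sup_{\partial\Omega}u_+)_+$, extended by zero outside $\Omega$. Put $M=\sup u$, $m(t)=\sup_{x^1\ge t}u$, and $r=R_0/4$. Apply Lemma \ref{lem:growth} with $\xi=1/2$ to $(u-m(t))_+$ in the balls centered on the hyperplane $\{x^1=t\}$. We get
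$$
M-m(t-r/2)\ge\beta\big(M-m(t)\big)-N\|f\|_{E_{p,\mu}(\Omega)} .
$$
Start from $t=\sup_\Omega x^1$, where $m(t)=0$. After $n=\lceil2r^{-1}\diam\Omega\rceil$ steps we reach a point where $m=M$. Hence $\beta^nM\le nN\|f\|_{E_{p,\mu}(\Omega)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exist}]
We rely on Theorem 10.1.14 of \cite{Kr18} in the following form, which is also a case of \cite[Theorem 2.3]{Kr21}. Let Assumptions \ref{as:F} and \ref{as:H} hold with bounded $\gb,\gc,K$ and with $\theta,\hat\theta$ small depending only on $d,\delta,p$. Then in a smooth bounded domain the Dirichlet problem for \eqref{eq} with continuous data has a solution in $W^2_{p+d,\loc}$ which is continuous up to the boundary.

Extend $g$ continuously to $\bR^d$ without increasing $\sup|g|$. Take smooth domains $\Omega_n\Subset\Omega$ increasing to $\Omega$. Similarly to \cite{Kr21}, put $H_n=H$ where $\gb+\gc+K\le n$, and $H_n=F$ elsewhere. Let $u_n$ solve $H_n[u_n]=0$ in $\Omega_n$, with $u_n=g$ outside $\Omega_n$.

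By Assumption \ref{as:H}, $\cL(\pm u_n)\ge-K$ in $\Omega_n\cap\{\pm u_n>0\}$. By Theorem \ref{th:max}, $|u_n|\le M$, where $M$ is the right-hand side of \eqref{bound}. Hence, with $f=K+M\gc$, the functions $u_n$ satisfy \eqref{ineq} and $\cL(\pm u_n)\ge-f$ in $\Omega_n$. By Theorem \ref{th:int} and Remark \ref{rem:Holder}, on each compact subset of $\Omega$ the $u_n$ with large $n$ are bounded in $E^2_{p,\mu}$ and in a H\"older space.

Let $x_0\in\partial\Omega$ and $\varepsilon>0$. In a neighborhood of $x_0$ independent of $n$, the functions $w=(\pm(u_n-g(x_0))-\varepsilon)_+$ vanish outside $\Omega_n$. Choose $p'\le p$ and $\mu'\ge\nu$ satisfying \eqref{red}. By Assumption \ref{as:O} and Lemma \ref{lem:growth}, for all small $r$,
$$
\sup_{B_r(x_0)}w\le(1-\beta)\sup_{B_{2r}(x_0)}w+Nr^{2-\mu'},
$$
with constants independent of $n$. So the $u_n$ are equicontinuous at $x_0$ as well. Along a subsequence, $u_n\to u$ uniformly in $\bar\Omega$, $Du_n\to Du$ almost everywhere, and $D^2u_n\to D^2u$ weakly in $L_{p,\loc}(\Omega)$. The limit belongs to $E^2_{p,\mu,\loc}(\Omega)$, equals $g$ on $\partial\Omega$, and satisfies \eqref{bound}.

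It remains to check the equation. Fix a ball $B\Subset\Omega$ and put $h_n=H(u,Du,D^2u_n,x)$. For each $T$ and almost all $x$,
$$
\sup_{|A|\le T}|H(u,Du,A,x)-H_n(u_n,Du_n,A,x)|\to0 ,
$$
while $|B\cap\{|D^2u_n|>T\}|\le NT^{-p}$. Therefore $h_n\to0$ in measure on $B$. Moreover, $h_n-h_m=a^{ij}D_{ij}(u_n-u_m)$ with an $\bS_\delta$-valued $a$ depending on $n,m$. These differences are bounded in $L_p(B)$, so they tend to zero in $L_s(B)$ for $s\in(p_*,p)$. By \eqref{Lin}, $D^2u_n$ converges locally in measure in $\Omega$, necessarily to its weak limit $D^2u$. Hence $H[u]=\lim h_n=0$.
\end{proof}

\section{Sharpness}\label{sec:sharp}

\begin{lemma}\label{lem:V0}
If $1<p\le p_*$, then $V_p(I)=0$.
\end{lemma}

\begin{proof}
Let $A$ be diagonal and $\phi=\sum_i\phi_i(x^i)$, where the $\phi_i\in C^{1,1}$ are periodic and the $\phi_i''$ are step functions. Then
\begin{equation}\label{split}
V_p(A)\le\int_\bT V_p(A+D^2\phi)\,dx .
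\end{equation}
Indeed, $\bT$ splits into finitely many boxes on which $A+D^2\phi$ is constant. In each box add $n^{-2}\zeta(x)v(nx)$ to $\phi$, where $v$ is smooth and nearly optimal for that constant matrix, and $\zeta$ is a cutoff function of the box. Then let $n\to\infty$ and $\zeta\uparrow1$.

For $t\in(0,1)$ let $A_j$ be a diagonal matrix with $j$ entries $t-1$ and $d-j$ entries $t$. The number $h_j=V_p(A_j)$ does not depend on their order. For $s\in(0,1)$, each entry of $(1-s)A_j$ is a convex combination of $t$ and $t-1$. In $(1-s)t$ the weight of $t-1$ is $st$, and in $(1-s)(t-1)$ the weight of $t$ is $s(1-t)$. So \eqref{split} gives $(1-s)^ph_j\le h_j-s(\cA_th)_j+O(s^2)$. Letting $s\to0$, we get
\begin{equation}\label{sub}
(\cA_th)_j\le ph_j,\qquad0\le j<d .
\end{equation}

Take $m$ at which the maximum in \eqref{pstar} is attained, and put $\varphi_j=\cK_j(p_*,t_m)$. Then $\varphi_0=1$, $\varphi_j>0$ for $j<m$, $\varphi_m=0$, and $\cA_{t_m}\varphi=p_*\varphi$. By induction, the last relation gives $\varphi_j>\varphi_{j+1}$ for $j<m$. Now choose $t=(1+\varepsilon)t_m$ with small $\varepsilon>0$. For $j<m$,
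$$
(\cA_t\varphi)_j=(1+\varepsilon)p_*\varphi_j+\varepsilon j(\varphi_{j-1}-\varphi_j)\ge(1+\varepsilon)p_*\varphi_j .
$$
Let $c=\max_{i<m}h_i/\varphi_i$ be attained at $i=j$. Then $(\cA_t(h-c\varphi))_j\ge-dh_m$, and \eqref{sub} gives
$$
p_*c\varphi_j\ge ph_j\ge(1+\varepsilon)p_*c\varphi_j-dh_m .
$$
Since $P^-(A_m)=0$ for $t=t_m$, we have $h_m\le(P^-(A_m))_+^p\le N\varepsilon^p$. Hence $t^pV_p(I)=h_0\le c\le N\varepsilon^{p-1}$, and we let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
(i) Given $\varepsilon>0$, Lemma \ref{lem:V0} provides a smooth periodic $v$ such that $h=(P^-(I+D^2v))_+$ satisfies $\|h\|_{L_p(\bT)}\le\varepsilon$. Put
\begin{equation}\label{wn}
w_n(x)=(1-|x|^2)/2-n^{-2}v(nx),\qquad h_n(x)=h(nx).
\end{equation}
Then $P^+(D^2w_n)\ge-h_n$. Treating separately balls of radius above and below $1/n$, we find
$$
\|h_n\|_{E_{p,\mu}(B_1)}\le N\varepsilon+n^{-\mu}\sup h .
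$$
So there are smooth $W_j$ and continuous $f_j\ge0$ such that
$$
P^+(D^2W_j)\ge-f_j,\quad\|f_j\|_{E_{p,\mu}(B_1)}\le4^{-j},\quad|W_j-(1-|x|^2)/2|\le4^{-j}.
$$
This already rules out \eqref{max}.

Put $f=\sum_j2^jf_j\in E_{p,\mu}(B_1)$, and suppose that $u\in W^2_{1,\loc}(B_1)$ solves $P^+(D^2u)=-f$. Then $u$ is superharmonic, so its mollifications $u^{(\tau)}$ with small $\tau$ are bounded below in $\bar B_{1/2}$ by one constant $-N$. By convexity of $P^+$, for fixed $j$ we have $P^+(D^2u^{(\tau)})\le-2^jf_j+o(1)$ uniformly in $B_{1/2}$ as $\tau\to0$. Comparison with $2^jW_j$ gives
$$
u\ge-N+2^j\big(W_j-\max_{\partial B_{1/2}}W_j\big)\quad\text{in }B_{1/2}.
$$
The right-hand side tends to infinity in $B_{1/2}$, a contradiction.

To disprove \eqref{main}, let $\phi=-|x^1|$ and $\chi(s)=\min(s_+,1)$. By the result of \cite{Kr18} quoted in Section \ref{sec:ex}, there is $u_j\in W^2_{p+d,\loc}(B_1)\cap C(\bar B_1)$ such that
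$$
P^+(D^2u_j)+2^jf_j\,\chi\big(2^j(\phi-u_j)\big)=0\ \text{ in }B_1,\qquad u_j=\phi\ \text{ on }\partial B_1 .
$$
On the sets $\{u_j>\pm x^1\}$ we have $P^+(D^2u_j)=0$. They are therefore empty, and $u_j\le\phi$. Next fix $x_0\in B_1$. Adding an affine function to $2^jW_j$, we get a function $Y$ which differs by at most $2^{-j}$ from
$$
\phi(x_0)-2^{j-1}|x-x_0|^2-3\cdot2^{-j}.
$$
Since $\phi$ is $1$-Lipschitz, $Y\le\phi-2^{-j}$. So on $\{u_j<Y\}$ we have $P^+(D^2u_j)=-2^jf_j\le P^+(D^2Y)$, and this set is empty too. Thus $u_j(x_0)\ge\phi(x_0)-4\cdot2^{-j}$.

We see that $u_j\to\phi$ uniformly, while $P^+(D^2u_j)\to0$ in $E_{p,\mu}(B_1)$. If \eqref{main} were true, weak compactness would give $\phi\in W^2_p(B_{1/2})$, which is false.

(ii) Take $v$ and $h$ as above with $\|h\|_{L_q(\bT)}\le\varepsilon$, and define $w_n,h_n$ by \eqref{wn}. For $\rho\in(0,1)$ put $\gb=2h_n|x|^{-1}I_{B_1\setminus B_\rho}$. For large $n$ we have $|Dw_n|\ge|x|/2$ outside $B_\rho$, and hence $\cL w_n\ge-h_nI_{B_\rho}$ in $B_1$.

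Let $B$ be a ball of radius $r$. If $r\le1/n$, then $r\av{\gb}{q,B}\le2(n\rho)^{-1}\sup h$. If $r>1/n$, cover $B\setminus B_\rho$ by period cells of $h_n$. For large $n$, $|x|$ varies on each of them by a factor of at most two. Since $q<d$, we get $r\av{\gb}{q,B}\le N(d,q)\varepsilon$.

Fix $\varepsilon$ with $N(d,q)\varepsilon\le\hat b$. Then Assumption \ref{as:b} holds for each $\rho$ and all large $n$. As $n\to\infty$, the estimate in question applied to $w_n$ would give $1/2\le N|B_\rho|^{1/p}\sup h$. This fails for small $\rho$.
\end{proof}

\end{document}
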